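\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sn}{sn}

\title{Blossoming trees for planar maps with matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which spin systems on planar maps can be opened into blossoming trees. The weight of every spin configuration on every plane map is a sum of local weights over its blossoming spanning trees if and only if the interaction is a single-pair matrix. In the invertible case, these are the interactions of the chains of matrices. We also characterize the systems for which the sum has no negative term. In particular, signs are unavoidable for the ferromagnetic Ising model, and the Potts model with three or more states has no such expansion.

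The construction extends the generic scheme of Albenque and Poulalhon, and applies to continuous spins. It shows that maps whose edges are oriented by a time parameter are counted by the solutions of Hamilton's equations. This gives a formula without cancellation, as a sum over plane maps, for the Birkhoff normal form in one degree of freedom.

As an application, we treat random quartic maps embedded in the real line. We prove that their partition function is of order $(3\sqrt2\pi)^n/(n\log n)^2$, and that the distance between the images of two vertices, divided by $\log n$, has an explicit limit law.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Many families of planar maps have algebraic generating series, as Tutte discovered~\cite{Tut63}. Schaeffer~\cite{Sch97} explained this by cutting a map open along a spanning tree. The edges outside the tree become pairs of dangling half-edges, which can be matched again like parentheses. The resulting \emph{blossoming trees} have since been adapted to many families, for instance to maps with arbitrary vertex degrees~\cite{BDG02}. Two general frameworks now organize these bijections: the master bijection of Bernardi and Fusy~\cite{BF12}, and the scheme of Albenque and Poulalhon~\cite{AP15}, which builds on~\cite{Ber07} and turns any minimal accessible orientation into a blossoming tree.

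\bigbreak

Much less is understood for maps with \emph{matter}, that is, with interacting spins on their vertices. Albenque and Poulalhon name the extension of their scheme to these models as an open problem. Several cases have been solved. Bousquet-M\'elou and Schaeffer~\cite{BMS02} treated the Ising model through bipartite maps, and Albenque, M\'enard and Tokka~\cite{AMT25} recently derived this bijection from orientations. Bouttier, Di Francesco and Guitter~\cite{BDG05,BDG07} treated particles with exclusion rules on bipartite maps, and through them the Ising model, by an inclusion--exclusion on \emph{blocked edges}. For Eulerian orientations of quartic maps there is a recursive bijection with trees of another kind~\cite{ADS26}.

Matrix integrals reach further. They solve the chain of matrices with arbitrary potentials~\cite{Eyn97} and its continuous version, matrix quantum mechanics~\cite{BIPZ78}. The three-state Potts model also has an algebraic series~\cite{BBM11}, and no blossoming bijection is known for it. One would like to know where the limit of the method lies.

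\bigbreak

Our main result, Theorem~\ref{thm:main}, locates this limit for bijections which open the map itself along a spanning tree. Let $G_{ij}$ be the weight of an edge whose ends have spins $i$ and $j$. We ask that the weight of each spin configuration be a sum over spanning trees, in which a dangling half-edge sees only its own spin, and a tree edge sees only its two spins and the charge of the subtree that it carries. This is the form that makes the trees countable by a recursive system. We prove that such an expansion exists if and only if the spins can be ordered so that
\[
G_{ij}=u_iv_j\qquad\text{for } i\le j ,
\]
and that it can be made non-negative if and only if $G_{ij}=\max(u_iv_j,u_jv_i)$ for some non-negative $u$ and $v$. The expansion is given by one formula for all these models. Its proof combines the theorem of~\cite{AP15} with the idea of blocked edges, which we borrow from~\cite{BDG07}.

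The construction uses only the order on the spins, so they may be continuous, and the weight of a vertex may depend on the positions of its smaller and larger neighbours around it. At this level of generality, the equations for the trees are Hamilton's equations with a two-point boundary condition (Theorem~\ref{thm:hamilton}). This explains combinatorially why the planar limit of matrix quantum mechanics is a problem of classical mechanics. Read in the other direction, it expresses the Birkhoff normal form of a polynomial Hamiltonian as a sum over plane maps (Theorem~\ref{thm:birkhoff}).

We apply this to quartic maps with a real height $h$ on each vertex and a weight $e^{-|h(x)-h(y)|}$ on each edge. This model is the standard discretization of the string in one dimension. Its free energy, logarithmic singularity and two-point function were computed in the physics literature with free fermions~\cite{BIPZ78,KM88,Kos88}. We derive them from the trees and obtain a limit theorem at fixed size (Theorem~\ref{thm:line}): the height difference between two vertices is of order $\log n$, and its limit law is that of a difference of two logistic variables.

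\bigbreak

Let us be precise about what is not achieved. For finitely many spins, the equations that we obtain are the known ones for the chain; the new results there are the expansion and its converse. The converse does not exclude a bijection for the Potts model which changes the underlying map, or which holds only after summing over maps. Finding one remains open. We also prove nothing about graph distances, and for ferromagnets the signs are an obstacle to using our trees for that purpose.

\paragraph{Outline} Section~\ref{sec:maps} contains the definitions and the theorem of Albenque and Poulalhon. In Section~\ref{sec:scheme} we prove the generic expansion and characterize the spin systems that it captures. Section~\ref{sec:previous} recovers the Ising model, hard particles and the chain of matrices. Section~\ref{sec:hamilton} deals with increasing maps, Hamilton's equations and the Birkhoff normal form, and Section~\ref{sec:line} with maps embedded in the line.

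%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Maps and orientations}\label{sec:maps}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Plane maps and blossoming trees}

A \emph{planar map} is a connected graph embedded in the sphere, up to orientation-preserving homeomorphism. Loops and multiple edges are allowed. A \emph{plane map} is a planar map with a marked \emph{outer} face; the other faces are \emph{bounded}. A map may be rooted at a vertex or at a corner, and the root need not be incident to the outer face.

Each edge has two \emph{darts} $e$ and $\bar e$, its two orientations. A dart has a tail, a head, a left face and a right face. A \emph{cycle} is a closed path of darts with no repeated vertex or edge. It is \emph{clockwise} if the region that it encloses lies on its right. For a function $d$ on the faces, we write
\[
\nabla d(e)=d(\text{right face of }e)-d(\text{left face of }e).
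\]

Let $T$ be a spanning tree of a rooted plane map. The \emph{tree darts} are the edges of $T$, directed towards the root. Every other edge forms a unique cycle with $T$. We direct it clockwise around this cycle and call it a \emph{closure dart}. There are as many closure darts as bounded faces.

Cut each closure dart into an \emph{opening stem}, attached to its tail, and a \emph{closing stem}, attached to its head. The result is a \emph{blossoming tree}. The map is recovered by \emph{closure}: turn clockwise around the tree, and match opening with closing stems as in a cyclic word of parentheses. Corner-rooted plane maps with a spanning tree are thus in bijection with corner-rooted blossoming trees having equally many stems of both kinds.

The \emph{charge} $k(e)$ of a tree dart $e$ is the number of closing stems minus the number of opening stems in the subtree hanging from $e$.

\begin{lem}\label{lem:depth}
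Let $d_T(f)$ be the number of closure darts whose cycle encloses the face~$f$. Then $\nabla d_T(e)=1$ for a closure dart, and $\nabla d_T(e)=k(e)$ for a tree dart. Moreover, $f$ can be reached from the outer face by crossing $d_T(f)$ closure darts from left to right.
\end{lem}

\begin{proof}
The number $\nabla d_T(e)$ counts the cycles of closure darts that use $e$, minus those that use $\bar e$. A closure dart lies only on its own cycle. A tree dart $e$ is used by the cycle of a closure dart $e'$ when the subtree hanging from $e$ contains the head of $e'$ but not its tail, and $\bar e$ is used in the opposite situation. This gives the two values. The edges outside $T$ form a spanning tree of the dual map, and the path to $f$ in that tree has the required form.
\end{proof}

\subsection{Orientations}

In a \emph{partial orientation}, each edge is either \emph{saturated} in one direction, or oriented both ways. This is a $2$-fractional orientation in the terminology of~\cite{AP15}. A path or a cycle is \emph{oriented} if it follows no saturated edge backwards. The orientation is \emph{minimal} if no counterclockwise cycle is oriented, and \emph{accessible} if there is an oriented path from every vertex to the root.

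\begin{thm}[Albenque and Poulalhon {\cite[Theorem 2.3]{AP15}}]\label{thm:AP}
A vertex-rooted plane map with a minimal accessible partial orientation has a unique spanning tree such that each closure dart is saturated in its own direction, and no edge of the tree is saturated away from the root.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A generic bijective scheme for maps with matter}\label{sec:scheme}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Opening a map along a set of darts}

Let $P$ be a set of darts of a vertex-rooted plane map. A spanning tree is \emph{compatible} with $P$ if all its closure darts belong to $P$ and if, for each tree dart $e$,
\[
k(e)\ge2\ \Longrightarrow\ e\notin P,\qquad\qquad k(e)\le-1\ \Longrightarrow\ \bar e\notin P .
\]

\begin{prop}\label{prop:open}
If $P$ contains a dart of every clockwise cycle, then exactly one spanning tree is compatible with $P$.
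\end{prop}

The darts outside $P$ play the role of the blocked edges of~\cite{BDG07}. There they modify the distances from which a mobile is built. Here they modify the orientation to which Theorem~\ref{thm:AP} is applied.

\begin{proof}
Let $d(f)$ be the least number of steps needed to reach $f$ from the outer face, if each step crosses a dart of $P$ from left to right. Suppose that the set $X$ of unreachable faces is not empty. The darts with $\nabla\one_X=1$ lie outside $P$, and they split into cycles. The function $\one_X$ is the sum of the indicators of the interiors of these cycles, with sign $+$ for the clockwise ones and $-$ for the others. Hence one cycle is clockwise, against the hypothesis. So $d$ is finite, and $\nabla d\le1$ on $P$. Call a dart \emph{tight} if it belongs to $P$ and $\nabla d=1$ on it.

We claim that $T$ is compatible with $P$ if and only if
\begin{equation}\label{eq:tight}
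\text{all closure darts are tight, and $\bar e$ is not tight for any tree dart $e$.}
\end{equation}
If $T$ is compatible, Lemma~\ref{lem:depth} gives $\nabla d_T\le1$ on $P$, so that $d_T\le d$. The last part of that lemma gives $d\le d_T$. Thus $d=d_T$, and~\eqref{eq:tight} follows. Conversely, under~\eqref{eq:tight} both $d$ and $d_T$ increase by one across each closure dart, so again $d=d_T$. Then $k(e)=\nabla d(e)$ for each tree dart, and compatibility follows from $\nabla d\le1$ on $P$ and from~\eqref{eq:tight}.

Now saturate the tight darts and orient the other edges both ways. A shortest path to a face inside a counterclockwise cycle enters the cycle across a tight dart, and this dart runs against the cycle. Hence the orientation is minimal. If some vertices had no oriented path to the root, all the darts entering the set of these vertices would be tight. This is impossible, because the sum of $\nabla d$ over the darts entering any set of vertices is zero. Hence the orientation is accessible. Theorem~\ref{thm:AP} gives a unique tree satisfying~\eqref{eq:tight}.
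\end{proof}

\subsection{Blossoming expansions}

Give each edge a weight $G_e=G_{\bar e}$ and each dart a weight $Q_e$, in a commutative ring.

\begin{thm}\label{thm:expansion}
Let $M$ be a vertex-rooted plane map. Suppose that every clockwise cycle contains a dart $e$ with $Q_e=G_e$. Then
\begin{equation}\label{eq:expansion}
\prod_{\text{edges}}G_e=\sum_{T}\ \prod_{\text{closure darts}}Q_e\prod_{\text{tree darts}}\Big(G_e-\one_{k(e)\ge2}\,Q_e-\one_{k(e)\le-1}\,Q_{\bar e}\Big),
\end{equation}
where $T$ ranges over the spanning trees of $M$.
\end{thm}

\begin{proof}
Consider the sets $P$ that contain at least one dart of each edge. Give an edge the weight
\[
\begin{cases}
Q_e+Q_{\bar e}-G_e&\text{if both $e$ and $\bar e$ are in $P$},\\
G_e-Q_{\bar e}&\text{if only $e$ is in $P$},\\
G_e-Q_e&\text{if only $\bar e$ is in $P$},
\end{cases}
\]
and give $P$ the product of these weights. The three values add up to $G_e$, so the total weight of all sets $P$ is the left-hand side of~\eqref{eq:expansion}.

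A set of non-zero weight contains every dart with $Q_e=G_e$. By Proposition~\ref{prop:open}, it is compatible with exactly one tree. It remains to sum the weights of the sets compatible with a given tree $T$, and this sum factorizes over the edges. A closure dart must be in $P$, which leaves the first two states, of total weight $Q_e$. A tree dart is in the third state if $k(e)\ge2$, in the second if $k(e)\le-1$, and in any state otherwise.
\end{proof}

When $Q\ge0$ and $G_e=\max(Q_e,Q_{\bar e})$, the three weights are non-negative. The proof is then a weight-preserving bijection between maps and blossoming trees, both carrying a state on each edge. In general it is the same bijection, followed by a cancellation that takes place within each edge.

\subsection{Which spin systems are captured}

A \emph{spin system} is a non-zero symmetric matrix $G=(G_{ij})$ indexed by a finite set $S$. We assume that the graph on $S$ formed by its non-zero entries is connected, since otherwise each component can be treated separately. The weight of a map with spins $\sigma$ on its vertices is the product of $G_{\sigma(x)\sigma(y)}$ over the edges $xy$.

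\begin{defn}\label{def:expansion}
A \emph{blossoming expansion} of $G$ consists of numbers $u_i$, $v_i$ and $K_k(i,j)$, for $i,j\in S$ and $k\in\ZZ$, such that for every vertex-rooted plane map and every $\sigma$,
\[
\prod_{\text{edges }xy}G_{\sigma(x)\sigma(y)}=\sum_T\ \prod_{\substack{\text{closure darts}\\x\to y}}u_{\sigma(x)}v_{\sigma(y)}\prod_{\substack{\text{tree darts}\\ e:\,x\to y}}K_{k(e)}\big(\sigma(y),\sigma(x)\big).
\]
\end{defn}

Thus an opening stem has weight $u_i$, a closing stem has weight $v_i$, and $K_k(i,j)$ is the weight of a tree edge of charge $k$ between a parent of spin $i$ and a child of spin $j$. It is equivalent to ask for this identity after summation over $\sigma$, with an arbitrary external field at each vertex.

Following Gantmacher and Krein~\cite{GK02}, we call $G$ a \emph{single-pair matrix} if there are a total order on $S$ and vectors $u,v$ such that $G_{ij}=u_iv_j$ whenever $i\le j$.

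\begin{thm}\label{thm:main}
Let $G$ be a spin system.
\begin{enumerate}
\item It has a blossoming expansion if and only if it is a single-pair matrix. In that case one may take
\begin{equation}\label{eq:K}
K_k(i,j)=G_{ij}-\one_{k\ge2}\,u_jv_i-\one_{k\le-1}\,u_iv_j .
\end{equation}
\item It has a blossoming expansion with non-negative weights if and only if there are non-negative vectors $u,v$ such that $G_{ij}=\max(u_iv_j,u_jv_i)$ for all $i,j$.
\end{enumerate}
\end{thm}

For example, take two vertices with spins $i$ and $j$, joined by two edges. There are two spanning trees, and with the weights~\eqref{eq:K} they contribute
\[
(G_{ij}-u_iv_j)\,u_jv_i+G_{ij}\,u_iv_j=G_{ij}^2-(G_{ij}-u_iv_j)(G_{ij}-u_jv_i).
\]
For a single-pair matrix, one of the last two factors vanishes.

\begin{proof}
Let $G$ be a single-pair matrix, and put $Q_e=u_{\sigma(x)}v_{\sigma(y)}$ for a dart $e:x\to y$. Every cycle contains a dart with $\sigma(x)\le\sigma(y)$, and $Q_e=G_e$ for this dart. So Theorem~\ref{thm:expansion} gives the expansion~\eqref{eq:K}. If $G_{ij}=\max(u_iv_j,u_jv_i)$, order the spins by increasing $v_i/u_i\in[0,\infty]$. Then $G$ is a single-pair matrix and the weights~\eqref{eq:K} are non-negative.

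\medskip
\noindent\emph{Let us now prove the converse statements.}
Suppose that an expansion exists, and put
\[
\alpha(i,j)=K_{-1}(i,j),\qquad\beta(i,j)=K_1(j,i).
\]
For a word $\gamma=i_0i_1\cdots i_n$ of spins, write $G(\gamma)$, $\alpha(\gamma)$ and $\beta(\gamma)$ for the products of these functions over the pairs of consecutive letters. The word is \emph{closed} if $n\ge1$ and $i_n=i_0$.

Apply Definition~\ref{def:expansion} to a cycle whose spins, read clockwise from the root, form a closed word $\gamma$. A spanning tree omits one edge. The tree edges before it have charge $-1$ and those after it have charge $1$. Hence
\begin{equation}\label{eq:cycle}
G(\gamma)=\sum_{r=0}^{n-1}\alpha(i_0\cdots i_r)\;u_{i_r}v_{i_{r+1}}\;\beta(i_{r+1}\cdots i_n).
\end{equation}
Let $\gamma,\gamma'$ be closed words starting at the same spin $i$. Applying~\eqref{eq:cycle} to their concatenation gives
\[
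G(\gamma)G(\gamma')=G(\gamma)\beta(\gamma')+\alpha(\gamma)G(\gamma').
\]
Some closed word $\gamma_0$ at $i$ has $G(\gamma_0)\ne0$. Taking first $\gamma'=\gamma_0$ and then $\gamma=\gamma_0$, we find a constant $c_i$ such that $\alpha=c_iG$ and $\beta=(1-c_i)G$ on all closed words at $i$. Since $\alpha$ and $G$ are multiplicative, $c_i^2=c_i$. By connectedness, some closed word with $G\ne0$ visits every spin. Its rotations have the same $\alpha$ and the same $G$, so $c_i$ does not depend on $i$.

Reading words backwards, and exchanging $u$ with $v$, preserves the form of~\eqref{eq:cycle} and exchanges the roles of $\alpha$ and $\beta$. We may therefore assume that $c_i=1$. Then $\beta$ vanishes on all closed words, which means that the directed graph of its non-zero entries has no cycle and no loop. Hence $S$ has a total order such that $\beta(i,j)=0$ whenever $i\le j$.

Fix a spin $o$. For each $i$, choose a word $p_i$ from $o$ to $i$ with $G(p_i)\ne0$, and let $\bar p_i$ be the reversed word. Put
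\[
u'_i=u_i\,\frac{\alpha(p_i)}{G(p_i)},\qquad v'_j=v_j\,\frac{\alpha(\bar p_j)}{G(\bar p_j)} .
\]
Apply~\eqref{eq:cycle} to the closed word which follows $\bar p_j$, then $p_i$, and then steps from $i$ to $j$. Every term but the last contains the factor $\beta(i,j)$. After division by $G(\bar p_j)G(p_i)$ we obtain
\[
G_{ij}=u'_iv'_j+\beta(i,j)R_{ij}
\]
for some number $R_{ij}$. For $i\le j$ this reads $G_{ij}=u'_iv'_j$, which proves the first statement. If all the weights are non-negative, so are $G$, $u'$, $v'$ and $R_{ij}$. Then $G_{ij}\ge u'_iv'_j$ for all $i,j$, with equality when $i\le j$. This proves the second statement.
\end{proof}

\begin{rem}
The converse uses only cycles, where each proper subtree carries a single stem. It therefore still holds if the weight of a tree edge is allowed to depend on the whole sequence of opening and closing stems in its subtree, and not only on the charge.
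\end{rem}

A single-pair matrix satisfies $G_{ij}G_{jl}=G_{il}G_{jj}$ for $i\le j\le l$. A matrix as in the second statement satisfies $G_{ij}^2\ge G_{ii}G_{jj}$. Hence:

\begin{cor}\label{cor:potts}
Consider the Potts model, in which $G_{ii}=\nu\ge0$ and $G_{ij}=1$ for $i\ne j$. With three states or more, it has no blossoming expansion unless $\nu=1$. With two states it always has one, which can be chosen non-negative if and only if $\nu\le1$.
\end{cor}

For two states, the expansion is given by $u=(1,\nu)$ and $v=(\nu,1)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Recovering previous results}\label{sec:previous}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Spin systems with prescribed vertex degrees}

Let $G$ be a single-pair matrix on $S=\{1,\dots,N\}$, and let $D\ge2$. Besides the weights of the edges, give weight $t$ to each bounded face, and weight $g\,w_{i,\ell}$ to each non-root vertex of spin $i$ and degree $\ell\le D$. Put $U_i(x)=\sum_\ell w_{i,\ell}\,x^\ell/\ell$. All series are formal power series in $g$. Their coefficients are Laurent polynomials in a variable $z$, which marks the charge. We write $[\,\cdot\,]_{\ge k}$, $[\,\cdot\,]_{\le k}$, and so on, for the part with the indicated exponents of $z$.

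\begin{prop}\label{prop:chain}
The generating series of corner-rooted plane maps whose root vertex has spin $i$ and degree $\ell$ is $[z^0]X_i^\ell$, where the series $X_i$ are defined by
\begin{equation}\label{eq:chain}
X_i=\frac{u_i}{z}+t\,v_iz+g\sum_{j}\Big(G_{ij}\,U_j'(X_j)-u_jv_i\big[U'_j(X_j)\big]_{\ge2}-u_iv_j\big[U'_j(X_j)\big]_{\le-1}\Big).
\end{equation}
Each $X_i$ is a Laurent polynomial in $z$, with exponents between $-(D-1)^{i-1}$ and $(D-1)^{N-i}$. In particular all these series are algebraic.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:main}, we have to count corner-rooted blossoming trees of total charge zero, with a weight $t$ per closing stem. A half-edge at a vertex of spin $i$, other than the one leading to its parent, is an opening stem, a closing stem, or leads to a child. Let $X_i$ count these possibilities. The subtree of a child of spin $j$ is counted by $gU'_j(X_j)$, which gives~\eqref{eq:chain} and the first statement.

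For $k\ge2$, the weight $K_k(i,j)$ vanishes unless $j>i$. For $k\le-1$, it vanishes unless $j<i$. The bounds on the exponents follow by induction, from $i=N$ downwards and from $i=1$ upwards. So~\eqref{eq:chain} is a finite polynomial system of the form $Y=Y_0+gP(Y)$ for the coefficients of the $X_i$, and its solution is algebraic.
\end{proof}

\subsection{Three classical models}

\paragraph{The Ising model} With $u=(1,\nu)$ and $v=(\nu,1)$, and writing $U_j'$ for $U'_j(X_j)$, the system is
\begin{align*}
X_1&=z^{-1}+t\nu z+g\big[\nu U_1'+U_2'\big]_{0,1}+g(1-\nu^2)\big[U'_2\big]_{\ge2},\\
X_2&=\nu z^{-1}+tz+g\big[U_1'+\nu U_2'\big]_{0,1}+g(1-\nu^2)\big[U'_1\big]_{\le-1}.
\end{align*}
At $\nu=0$ it is, up to normalization, the system of~\cite{BMS02,AMT25} for bipartite maps. Its weights change sign at $\nu=1$, and Corollary~\ref{cor:potts} shows that no other blossoming expansion avoids this.

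\paragraph{Hard particles on bipartite maps} Let each vertex carry at most $m$ particles, with at most $m$ on the two ends of an edge together. Write $\circ_r$ and $\bullet_r$ for a white and a black vertex with $r$ particles, and order the spins as
\[
\circ_0<\bullet_m<\circ_1<\bullet_{m-1}<\dots<\circ_m<\bullet_0 .
\]
An edge is allowed exactly when it joins a white spin to a larger black one. So $G$ is a single-pair matrix, where $u$ and $v$ are the indicators of white and black. These are exclusion models of the type treated in~\cite{BDG05,BDG07}.

\paragraph{The chain of matrices} The inverse of a symmetric tridiagonal matrix with non-zero entries next to the diagonal is a single-pair matrix, and the inverse of a single-pair matrix, when it exists, is tridiagonal~\cite{GK02}. The invertible systems of Theorem~\ref{thm:main} are therefore the propagators of the chains of matrices. The vectors $u$ and $v$ are proportional to the last and first columns of $G$. Multiplying~\eqref{eq:chain} by $G^{-1}$ thus gives
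\[
\sum_j(G^{-1})_{ij}X_j=g\,U_i'(X_i)\qquad\text{for }1<i<N .
\]
These are Eynard's equations for the rational parametrization of the spectral curve~\cite{Eyn97}. The parameter of that curve counts the charge of the trees.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Increasing maps and Hamilton's equations}\label{sec:hamilton}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

An \emph{increasing map} is a plane map whose vertices carry distinct real \emph{times}. Each edge is directed from its earlier end to its later end, and each loop is directed clockwise. We call these darts \emph{forward}. The \emph{type} of a vertex is the cyclic word obtained by turning around it, and writing $a$ for an outgoing half-edge and $b$ for an incoming one. At the root, the word is read from the root corner.

Fix an interval $[s_0,s_1]$. Let $w(s;\tau)$ be a weight for each non-empty word $\tau$. We assume that it is continuous in $s$, invariant under rotation of $\tau$, and zero for all but finitely many $\tau$. Its \emph{Hamiltonian} is the polynomial
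\[
H(s;a,b)=\sum_\tau\frac{w(s;\tau)}{|\tau|}\,\tau(a,b),
\]
where $\tau(a,b)$ is the commutative monomial of $\tau$. We write $H_a,H_b$ for its partial derivatives.

Let $M_\tau(s)$ be the generating series of corner-rooted increasing maps whose root has type $\tau$ and time $s$. A non-root vertex of type $\tau'$ and time $s'$ has weight $g\,w(s';\tau')$, and its time is integrated over $[s_0,s_1]$. A bounded face has weight $t$.

A continuous spin system with interaction $u(\min(s,s'))\,v(\max(s,s'))$ is the special case where $w(s;\tau)=w_{|\tau|}(s)\,\tau(u(s),v(s))$.

\subsection{A boundary value problem}

\begin{thm}\label{thm:hamilton}
There is a unique pair $(A,B)$ of series in $g$, whose coefficients are Laurent polynomials in $z$ depending on $s$, such that
\[
\frac{\dd A}{\dd s}=-gH_b(s;A,B),\qquad\frac{\dd B}{\dd s}=gH_a(s;A,B),
\]
and
\begin{equation}\label{eq:bc}
[A(s_0)]_{\le-1}=z^{-1},\quad[B(s_0)]_{\le1}=tz,\qquad[A(s_1)]_{\ge0}=0,\quad[B(s_1)]_{\ge2}=0 .
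\end{equation}
Moreover $M_\tau(s)=[z^0]\,\tau(A(s),B(s))$.
\end{thm}

In particular, the series depend on the weights only through the commutative polynomial $H$. The order of the incoming and outgoing edges around the vertices has no effect on the count.

\begin{proof}
Fix a plane map with distinct times, and put arbitrary letters $a$ and $b$ on its half-edges. Let $Q_e=1$ if the dart $e$ has the letter $a$ at its tail and $b$ at its head, and $Q_e=0$ otherwise. Let $G_e=G_{\bar e}=Q_e$ when $e$ is forward. The product of the $G_e$ is $1$ if the letters are those of the increasing map, and $0$ otherwise. Every clockwise cycle contains a forward dart, so Theorem~\ref{thm:expansion} applies. We multiply~\eqref{eq:expansion} by the weights of the vertices, sum over maps and letters, and integrate over times.

We obtain a sum over blossoming trees, in which opening stems have the letter $a$ and closing stems the letter $b$. A tree edge of charge $k$ has non-zero weight only if its two letters differ. Its weight is then
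\begin{align*}
\one_{\text{the child is later}}-\one_{k\le-1}&\qquad\text{if the letter at the parent is }a,\\
\one_{\text{the child is earlier}}-\one_{k\ge2}&\qquad\text{if the letter at the parent is }b.
\end{align*}
Let $A(s)$ and $B(s)$ count what can be attached to a half-edge with letter $a$ and $b$ respectively, at a vertex of time $s$. The subtree of a child of time $s'$ is counted by $gH_a$ or $gH_b$, according to the letter that leads to its parent. Here $H_a$ and $H_b$ are evaluated at $(s';A(s'),B(s'))$. Hence
\begin{equation}\label{eq:integral}
\begin{aligned}
A(s)&=z^{-1}+g\int_s^{s_1}[H_b]_{\ge0}\,\dd s'-g\int_{s_0}^s[H_b]_{\le-1}\,\dd s',\\
B(s)&=tz+g\int_{s_0}^s[H_a]_{\le1}\,\dd s'-g\int_s^{s_1}[H_a]_{\ge2}\,\dd s' ,
\end{aligned}
\end{equation}
and $M_\tau(s)=[z^0]\tau(A(s),B(s))$. These equations determine $A$ and $B$ order by order in $g$. They are equivalent to the differential system together with~\eqref{eq:bc}.
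\end{proof}

\subsection{Maps with a second marked vertex}

Write $\phi(s)=gH(s;A(s),B(s))$ and $\tau(s)=\tau(A(s),B(s))$.

\begin{prop}\label{prop:pair}
Consider the maps counted by $M_\tau(s)$, with a marked non-root vertex. The density of their generating series with respect to the time $s'$ of that vertex is
\[
\partial_t\sum_{k\ge1}k\,[z^{-k}]\phi(s')\,[z^{k}]\tau(s)\quad\text{if }s'<s,\qquad
\partial_t\sum_{k\ge1}k\,[z^{-k}]\tau(s)\,[z^{k}]\phi(s')\quad\text{if }s'>s .
\]
\end{prop}

The computation below is the one that produces the flows of the dispersionless Toda hierarchy~\cite{TT95}.

\begin{proof}
Multiply the weights by $1+\varepsilon\psi(s)$, with $\psi$ continuous, and let $\delta$ be the derivative in $\varepsilon$ at $0$. For two derivations, write $\langle\delta_1,\delta_2\rangle=\delta_1A\,\delta_2B-\delta_1B\,\delta_2A$. Differentiating Hamilton's equations gives
\[
\frac{\dd}{\dd s}\langle z\partial_z,\partial_t\rangle=0,\qquad\frac{\dd}{\dd s}\langle\delta_1,\delta\rangle=\psi\,\delta_1\phi\quad\text{for }\delta_1\in\{z\partial_z,\partial_t\}.
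\]
By~\eqref{eq:bc}, these three brackets contain no positive power of $z$ at time $s_1$. At time $s_0$ we have $\langle z\partial_z,\partial_t\rangle=-1+O(z)$ and $\langle\delta_1,\delta\rangle=O(z)$. Hence $\langle z\partial_z,\partial_t\rangle=-1$ and $\langle\delta_1,\delta\rangle=\delta_1\Gamma$, where
\[
\Gamma(s)=\int_{s_0}^s\psi\,[\phi]_{\le0}\,\dd s'-\int_s^{s_1}\psi\,[\phi]_{\ge1}\,\dd s'.
\]
The linear relation between three vectors of a plane now gives $\delta\tau=\partial_t\Gamma\cdot z\partial_z\tau-z\partial_z\Gamma\cdot\partial_t\tau$. Its constant term is
\[
\delta M_\tau(s)=\partial_t\sum_{k\in\ZZ}k\,[z^{-k}]\Gamma(s)\,[z^k]\tau(s),
\]
and the densities are read off from the definition of $\Gamma$.
\end{proof}

\subsection{The Birkhoff normal form}

We now turn to the \emph{homogeneous} model. The weights $w(\tau)$ do not depend on time, and an edge between times $s$ and $s'$ has weight $e^{-|s-s'|}$. The root has time $0$, and the other times are integrated over $\RR$. Put
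\[
V(a,b)=\sum_\tau\frac{w(\tau)}{|\tau|}\,\tau(a,b),\qquad\cH=ab-gV(a,b).
\]
Every polynomial without constant term is such a $V$.

Recall Birkhoff's normalization~\cite{SM71}. There is an area-preserving change of variables $(a,b)=\Phi(\xi,\eta)$, which is a series in $g$ with polynomial coefficients and is the identity at $g=0$, such that $\cH\circ\Phi=E(\xi\eta)$. It is a composition of flows of polynomial Hamiltonians $g^n\chi_n$, each of which removes at order $g^n$ the monomials with unequal exponents. The series $E$ is the \emph{normal form} of $\cH$. We write
\[
\omega=E'(t),\qquad(\hat a,\hat b)=\Phi(z^{-1},tz),\qquad gV(\hat a,\hat b)=\sum_k\phi_kz^k .
\]

\begin{thm}\label{thm:birkhoff}
In the homogeneous model:
\begin{enumerate}
\item The series of corner-rooted maps with a root of type $\tau$ is $[z^0]\,\tau(\hat a,\hat b)$.
\item Give the root the weight $g\,w(\tau)/|\tau|$, sum over $\tau$, and mark a non-root vertex. The density of the series with respect to the time $s$ of that vertex is
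\[
\partial_t\sum_{k\ge1}k\,\phi_k\phi_{-k}\,e^{-k\omega|s|}.
\]
\item The normal form is
\begin{equation}\label{eq:bnf}
E(t)=t-\sum_{M}\frac{g^n\,t^{f}}{|\Aut M|}\ \frac{\prod_x w(\tau_x)}{c_1c_2\cdots c_{n-1}} .
\end{equation}
Here $M$ ranges over plane maps with vertices numbered from $1$ to $n$, for all $n\ge1$. The numbering defines the type $\tau_x$ of each vertex $x$, the number of bounded faces is $f$, and $c_j$ is the number of edges between the first $j$ vertices and the others.
\end{enumerate}
\end{thm}

In particular, if $V$ has non-negative coefficients, then so has $t-E(t)$. A different explicit description of the normal form is given by Treschev~\cite{Tre26}.

\begin{proof}
Restrict the times to $[-L,L]$. The weight of an edge splits between its two ends, so Theorem~\ref{thm:hamilton} applies with $H(s;a,b)=V(e^sa,e^{-s}b)$. The series $\tilde A=e^sA$ and $\tilde B=e^{-s}B$ satisfy the autonomous system
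\begin{equation}\label{eq:auto}
\frac{\dd\tilde A}{\dd s}=\cH_b(\tilde A,\tilde B),\qquad\frac{\dd\tilde B}{\dd s}=-\cH_a(\tilde A,\tilde B).
\end{equation}
The \emph{action} $[z^0]\,\tilde A\,z\partial_z\tilde B$ is preserved by every Hamiltonian flow, because its derivative along the flow of $\chi$ is $\pm[z^0]z\partial_z\chi=0$. By~\eqref{eq:bc} it equals $t$ at time $-L$, hence at all times.

\medskip
\noindent\emph{Let us first separate the bulk from the effect of the two ends.}
Expand $\tilde A$ and $\tilde B$ in powers of $\zeta=ze^{-s}$. At $g=0$ they are $\zeta^{-1}$ and $t\zeta$. By~\eqref{eq:integral}, the coefficient of $\zeta^k$ at higher order in $g$ is, up to sign, an integral
\[
\int_{-L}^se^{-\rho(s-s')}F(s')\,\dd s'\qquad\text{or}\qquad\int_s^Le^{-\rho(s'-s)}F(s')\,\dd s' .
\]
Here $\rho=|k\pm1|$ is a non-negative integer, and $F$ is a polynomial in coefficients of lower order. The finite sums of terms
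\[
P(s,L,t)\,e^{-p(L+s)-q(L-s)},\qquad P\text{ a polynomial},\quad p,q\in\ZZ_{\ge0},
\]
form a ring that is stable under both integrals. So all the coefficients belong to this ring. Keeping only the terms with $p=q=0$ is a ring homomorphism which commutes with $\partial_s$. We call the result the \emph{bulk part}. For fixed $s$, it differs from the coefficient by an exponentially small quantity as $L\to\infty$.

The bulk parts of $\tilde A$ and $\tilde B$ still satisfy~\eqref{eq:auto} and have action $t$. Let $(\xi,\eta)$ be their image under $\Phi^{-1}$. Then
\[
\frac{\dd\xi}{\dd s}=E'(\xi\eta)\,\xi,\qquad\frac{\dd\eta}{\dd s}=-E'(\xi\eta)\,\eta ,
\]
and the coefficient of $g^n\zeta^k$ in $\xi$ and $\eta$ is a polynomial in $s$. The product $\xi\eta$ is independent of $s$ at fixed $z$, so its coefficient of $\zeta^k$ is proportional to $e^{ks}$. This is a polynomial only if it vanishes or $k=0$. Hence $\xi\eta=R$ depends neither on $s$ nor on $z$.

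Likewise, the coefficient of $\zeta^k$ in $\xi$ is proportional to $e^{(k+1)s}e^{(E'(R)-1)s}$. The second factor and its inverse are series in $g$ with polynomial coefficients, so only $k=-1$ can occur. Therefore $\xi=Cz^{-1}e^{E'(R)s}$ and $\eta=R/\xi$, for some series $C=1+O(g)$ which may depend on $L$. The action of $(\xi,\eta)$ is $R$, and $\Phi$ preserves the action. So $R=t$, and the bulk part of $(\tilde A,\tilde B)$ is
\[
(\hat a,\hat b)\quad\text{evaluated at}\quad z\,e^{-\omega s}/C .
\]

\medskip
\noindent\emph{Let us now pass to the limit.}
As $L\to\infty$, each coefficient of the series of maps converges to that of the homogeneous model, since maps are connected. The formulas of Theorem~\ref{thm:hamilton} and Proposition~\ref{prop:pair} are invariant under a rescaling of $z$, so $C$ disappears from their bulk parts. This gives the first two statements.

For the third, differentiate $\cH\circ\Phi=E(\xi\eta)$ with respect to $g$. Since $\Phi$ preserves area, $\partial_g\Phi=\chi_\eta\,\partial_\xi\Phi-\chi_\xi\,\partial_\eta\Phi$ for some series $\chi$ with polynomial coefficients. Hence
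\[
\partial_gE(\xi\eta)=-V\circ\Phi+E'(\xi\eta)\,(\eta\chi_\eta-\xi\chi_\xi).
\]
At $(\xi,\eta)=(z^{-1},tz)$ the last term is $\omega\,z\partial_z\chi$, which has no constant term. So
\begin{equation}\label{eq:dgE}
\partial_gE(t)=-[z^0]V(\hat a,\hat b).
\end{equation}
By the first statement, $[z^0]V(\hat a,\hat b)$ counts corner-rooted maps, with a weight $w(\tau)/|\tau|$ at the root. Number the vertices by increasing time. A numbered map is then counted $n/|\Aut M|$ times, and the integral over the $n-1$ gaps between consecutive times is $1/(c_1\cdots c_{n-1})$. Integrating in $g$ gives~\eqref{eq:bnf}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quartic maps embedded in the line}\label{sec:line}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Consider the corner-rooted planar maps with $n$ vertices, all of degree $4$, together with a real height $h$ on each vertex. The root has height $0$. Put
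\[
Z_n=\sum_{M}\int\prod_{\text{edges }xy}e^{-|h(x)-h(y)|}\prod_{x\ne\text{root}}\dd h(x).
\]
Dividing this measure by $Z_n$ defines a random map embedded in $\RR$. Let $h_n$ be the height of a uniformly chosen vertex. By invariance under rerooting, it is also distributed as the height difference between two independent uniform vertices.

\begin{thm}\label{thm:line}
As $n\to\infty$,
\[
Z_n\sim4\sqrt2\,\pi\,\frac{(3\sqrt2\,\pi)^n}{(n\log n)^2}
\qquad\text{and}\qquad
\frac{2\sqrt2\,\pi}{\log n}\,h_n\longrightarrow Y-Y'
\]
in distribution and with all moments. Here $Y$ and $Y'$ are independent, with the logistic density $1/(4\cosh^2(y/2))$. In particular $\EE[h_n^2]\sim(\log n)^2/12$.
\end{thm}

\subsection{Generating series}

This is the homogeneous model in which $w(\tau)=1$ for all words of length $4$, so that $V=(a+b)^4/4$. A map with $n$ vertices has $n+2$ faces, and any of them may be the outer one. By homogeneity we may set $g=1$ in the final formulas. Equation~\eqref{eq:dgE} gives
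\begin{equation}\label{eq:EZ}
E(t)=t-\sum_{n\ge1}\frac{n+2}{4n}\,Z_n\,t^{n+1}.
\end{equation}
For $r\ge1$, we integrate the second statement of Theorem~\ref{thm:birkhoff} against $s^{2r}$. This gives
\begin{equation}\label{eq:moments}
\sum_{n\ge1}\frac{n(n+2)}4\,Z_n\,\EE[h_n^{2r}]\,t^{n+1}=N_r'(t),\qquad N_r=\frac{2\,(2r)!}{\omega^{2r+1}}\sum_{k\ge1}\frac{\phi_k\phi_{-k}}{k^{2r}} .
\end{equation}

In imaginary time $s=i\theta$, the system~\eqref{eq:auto} says that $x=\tilde A+\tilde B$ is the oscillator
\[
\ddot x+x-2x^3=0,\qquad\cH=\tfrac14(\dot x^2+x^2-x^4).
\]
In one degree of freedom the normalization can be chosen convergent, and it gives the action--angle variables~\cite{SM71}. So for small $t>0$, the orbit of energy $E(t)$ has frequency $\omega$, and $\phi_k\phi_{-k}$ is the squared modulus of the $k$th Fourier coefficient of $x^4/4$ along it. This orbit is
\[
x=\sqrt{\frac m{1+m}}\;\sn\Big(\frac{\theta}{\sqrt{1+m}}\,\Big|\,m\Big),\qquad\lambda:=16E=\frac{4m}{(1+m)^2}.
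\]
Let $\mathsf K$ be the complete elliptic integral of parameter $m$, and $F(\lambda)={}_2F_1(\frac14,\frac34;1;\lambda)$. A quadratic transformation~\cite[\S15.8]{DLMF} gives $1/\omega=\frac2\pi\sqrt{1+m}\,\mathsf K(m)=F(\lambda)$. Since $\omega=E'(t)$,
\begin{equation}\label{eq:t}
t=\frac1{16}\int_0^{\lambda}F .
\end{equation}
This is the Bohr--Sommerfeld rule of~\cite{BIPZ78}. It gives $E=t-\frac32t^2-\frac{17}4t^3-\cdots$, that is, $Z_1=2$ and $Z_2=17/2$. Indeed, among the nine rooted maps with two vertices, eight have weight $1$ and one has weight $1/2$.

Write the nome as $\mathsf q=e^{-\kappa\omega}$, where $\kappa=2\sqrt{1+m}\,\mathsf K(1-m)$. By the Fourier series of $\sn^2$~\cite[\S22.11]{DLMF}, the non-constant Fourier coefficients of $x^2$ have even index $\pm2j$, and they equal $-2\omega^2j/\sinh(j\kappa\omega)$. The equation of motion gives $\frac{\dd^2}{\dd\theta^2}x^2=8E-4x^2+6x^4$. Hence $\phi_k=0$ for odd $k$, and
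\[
\phi_{2j}\phi_{-2j}=\frac{\omega^4j^2(1-j^2\omega^2)^2}{9\sinh^2(j\kappa\omega)} .
\]
Therefore
\begin{equation}\label{eq:Nr}
N_r=\frac{2\,(2r)!}{9\cdot4^r}\;\omega^{1-2r}\,\Sigma_r(\omega,\kappa),\qquad
\Sigma_r(\omega,\kappa)=\sum_{j\ge1}\frac1{j^{2r}}\,\frac{(j\omega)^2(1-j^2\omega^2)^2}{\sinh^2(j\kappa\omega)} .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:line}}

By Gauss's formula, the value of~\eqref{eq:t} at $\lambda=1$ is
\[
t_c=\tfrac1{16}\,{}_2F_1(\tfrac14,\tfrac34;2;1)=\frac1{3\sqrt2\,\pi}.
\]
Let $\Omega$ be the complement in $\CC$ of the closed sector $|\arg(t-t_c)|\le\pi/4$. Put $\Lambda=\log\frac1{1-t/t_c}$.

\begin{lem}\label{lem:delta}
The function $\lambda(t)$ extends analytically to $\Omega$, with values in $\CC\setminus[1,\infty)$. The function $\omega$ is analytic and does not vanish on $\Omega$. As $t\to t_c$ in $\Omega$, we have $\lambda\to1$ and
\[
\omega\sim\frac{\sqrt2\,\pi}{\Lambda},\qquad-\omega'\sim\frac{\sqrt2\,\pi}{(t_c-t)\,\Lambda^2} .
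\]
\end{lem}

\begin{proof}
By Euler's integral, $F(\lambda)$ is the mean of $(1-\lambda y)^{-1/4}$ for a probability measure on $y\in[0,1]$. So for $\operatorname{Im}\lambda\ge0$, with boundary values taken from above,
\[
0\le\arg F(\lambda)\le\frac\pi4,\qquad\operatorname{Re}F(\lambda)\ge\frac{(1+|\lambda|)^{-1/4}}{\sqrt2}.
\]
The function $t(\lambda)$ of~\eqref{eq:t} therefore has a derivative with positive real part, and so it is injective on the upper half-plane. It has non-negative imaginary part on the real axis. Integrating along vertical lines shows that it maps the upper half-plane into itself. It is also increasing on $(-\infty,1)$. By symmetry it is univalent on $\CC\setminus[1,\infty)$.

Integrating $F$ along the segment from $1$ to $\lambda$ shows that both sides of the slit are sent into the sector. It also shows that $|t-t_c|\ge c\,|\lambda-1|\,(1+|\lambda|)^{-1/4}$ for some constant $c>0$. Hence the boundary of the image lies in the sector. Since $\Omega$ is connected and contains $0$, it lies in the image. The same inequality shows that $\lambda\to1$ as $t\to t_c$.

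Finally, as $\lambda\to1$ we have~\cite[\S15.8]{DLMF}
\[
F(\lambda)=\frac1{\sqrt2\,\pi}\log\frac1{1-\lambda}+O(1),\qquad F'(\lambda)\sim\frac1{\sqrt2\,\pi\,(1-\lambda)} .
\]
Thus $t_c-t\sim(1-\lambda)F/16$ and $F\sim\Lambda/(\sqrt2\pi)$. The estimates follow from $\omega=1/F$ and $-\omega'=16F'/F^3$.
\end{proof}

We use the transfer theorem of Flajolet and Odlyzko~\cite{FO90}. If $f$ is analytic on $\Omega$ and $f\sim C\Lambda^p/(1-t/t_c)$ at $t_c$, then $[t^n]f\sim C\,t_c^{-n}(\log n)^p$. By~\eqref{eq:EZ}, the coefficient of $t^{n-1}$ in $-\omega'$ is $(n+1)(n+2)Z_n/4$. Hence
\begin{equation}\label{eq:Zn}
\frac{n^2Z_n}4\sim\frac{\sqrt2\,\pi\,t_c^{-n}}{(\log n)^2},
\end{equation}
which is the first statement of the theorem.

\medskip

We turn to the moments. The map $m\mapsto4m/(1+m)^2$ sends the unit disc conformally onto $\CC\setminus[1,\infty)$. On that disc the nome is analytic and has modulus less than $1$. Since $1/\sinh^2(j\kappa\omega)=4\mathsf q^{2j}/(1-\mathsf q^{2j})^2$, the function $N_r$ is analytic on $\Omega$.

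As $t\to t_c$, we have $\omega\to0$ and $\arg\omega\to0$. The function $\kappa$ is analytic in $m$ at $m=1$, where its value is $\sqrt2\pi$. Since $1-m\sim2\sqrt{1-\lambda}$, it follows that
\[
\kappa'(t)=O(|1-\lambda|^{-1/2})=o(\omega').
\]
For $|\arg y|\le\pi/4$ and $\kappa$ close to $\sqrt2\pi$, the function $y^2(1-y^2)^2/\sinh^2(\kappa y)$ is bounded, and it tends to $\kappa^{-2}$ as $y\to0$. Regard $\omega$ and $\kappa$ as independent variables in this domain, and let $\zeta(2r)$ denote the value of Riemann's function. By dominated convergence, $\Sigma_r\to\zeta(2r)/\kappa^2$ as $\omega\to0$, uniformly in $\kappa$. Cauchy's estimates then give $\omega\,\partial_\omega\Sigma_r=o(1)$ and $\partial_\kappa\Sigma_r=O(1)$ on a smaller domain.

We may now differentiate~\eqref{eq:Nr}. Using $9\cdot(\sqrt2\pi)^2=t_c^{-2}$, we obtain
\[
N_r'\sim\mu_r\,t_c^2\,\frac{-\omega'}{(2\omega)^{2r}},\qquad\text{where }\mu_r=2\,(2r-1)\,(2r)!\,\zeta(2r).
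\]
Lemma~\ref{lem:delta} and the transfer theorem give
\[
[t^{n+1}]N'_r\sim\mu_r\Big(\frac{\log n}{2\sqrt2\,\pi}\Big)^{2r}\,\frac{\sqrt2\,\pi\,t_c^{-n}}{(\log n)^2}.
\]
Comparing with~\eqref{eq:moments} and~\eqref{eq:Zn}, we see that the moment of order $2r$ of $2\sqrt2\pi\,h_n/\log n$ tends to $\mu_r$. The odd moments vanish by symmetry. Finally, the characteristic function of $Y-Y'$ is
\[
\Big(\frac{\pi p}{\sinh\pi p}\Big)^2=1+\sum_{r\ge1}(-1)^r\,2\,(2r-1)\,\zeta(2r)\,p^{2r}\qquad(|p|<1).
\]
So $Y-Y'$ has the moments $\mu_r$ and is determined by them. This ends the proof.\qed

\end{document}
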